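\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{A simple approximation algorithm for the minimum cost subset
  $k$-connected subgraph problem via minimal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The minimum cost subset $k$-connected subgraph problem asks for a
  cheapest subgraph in which any two vertices of a terminal set $T$ are
  joined by $k$ openly disjoint paths. Using Nutov's algorithm for the
  rooted version of the problem, Laekhanukit (2011) obtained the
  approximation guarantees $O(k\log^2k)$ for $2k\le|T|<k^2$ and
  $O(k\log k)$ for $|T|\ge k^2$. Nutov then obtained $O(k\log k)$ in both
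  ranges. We give a short proof of this bound. For $|T|\ge2k$, our
  guarantee is
  \[
    6k\left(1+\tfrac12+\dots+\tfrac1k\right)+\rho(k),
  \]
  where $\rho(k)=O(k\log k)$ is the guarantee of the rooted algorithm,
  which is called once. The structural part of the earlier proofs is
  replaced by a single observation: on $2k$ terminals, \emph{every}
  inclusionwise minimal set of pairs that covers the minimum vertex cuts
  (of size less than $k$) has at most $6k$ members.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We give a simple proof of the known approximation guarantees for the
\emph{minimum cost subset $k$-connected subgraph problem}, or
\emph{subset $k$-connectivity}. An instance consists of an undirected
graph $G=(V,E)$ with nonnegative edge costs, a set $T\subseteq V$ of
terminals and an integer $k$. A solution is a subgraph containing $k$
openly disjoint paths between any two terminals, and its cost is to be
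minimized.

In the \emph{rooted} version, the paths are required only between one
given vertex and each terminal. Nutov~\cite{Nutov12} found an
$O(k\log k)$-approximation algorithm for that version. Running it from
$k$ roots gives $O(k^2\log k)$ for subset $k$-connectivity, and the
difficulty is to avoid this extra factor of $k$. The main theorem of
Laekhanukit~\cite[Theorem~2.2]{L11} does so when $|T|\ge2k$. Its
guarantee is
\begin{equation}
\label{eq:alpha}
\alpha(|T|)=
\begin{cases}
O(|T|^2)     & \mbox{if } |T|<2k,\\
O(k\log^2 k) & \mbox{if } 2k\le|T|<k^2,\\
O(k\log k)   & \mbox{if } |T|\ge k^2.
\end{cases}
\end{equation}
The proof develops cores, halo-sets and the thickness of terminals, and it
analyzes three nested loops. It also needs a refined, LP-relative
guarantee for the rooted algorithm.

The simplest earlier proof that we know of is due to
Nutov~\cite{Nutov11}, and it gives $O(k\log k)$ for all $|T|\ge2k$. To
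raise the connectivity by one, Nutov calls the rooted algorithm, finds
$O(k)$ pairs of terminals such that every remaining minimum cut separates
one of the pairs, and buys a minimum cost flow for each pair. Most of the
work goes into finding the pairs. A first phase greedily reduces the
number of small cores. Its analysis uses unions of halo-families and a
second uncrossing property, $k$-regularity. A second phase bounds the
degree of the hypergraph of cores, rounds a fractional transversal by
Lov\'asz's theorem, and adds pairs at the vertices of the transversal.

We keep Nutov's plan of buying one flow per pair. Our contribution is that
the pairs need not be constructed at all. Fix any $2k$ terminals, start
with all pairs of them, and discard redundant pairs in any order. At most
$6k$ pairs survive, and the proof (Lemma~\ref{lmm:sparse}) is one
uncrossing step followed by the pigeonhole principle. The other terminals
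are attached at the end by one call to the rooted algorithm. No cores,
halo-families, regularity, transversals or LP-relative guarantees are
involved.

\medskip
\noindent{\bf Related Work.}
Kortsarz, Krauthgamer and Lee~\cite{KKL04} showed that subset
$k$-connectivity has no polylogarithmic approximation unless NP has
quasi-polynomial time algorithms. The spanning case $T=V$ is easier.
The halo-set method used in~\cite{L11} was developed for that case by
Kortsarz and Nutov~\cite{KN05}, and Belgi and Nutov~\cite{BN26} have
recently obtained a constant guarantee for it. When $T=V$, Mader's theorem
on cycles of critical edges~\cite{Mader72} implies that a minimal edge set
raising the connectivity by one is a forest. Lemma~\ref{lmm:sparse} serves
as a substitute for this fact in the presence of non-terminal vertices.

\section{Preliminaries and Results}
\label{sec:prelim}

We identify a set of edges $J\subseteq E$ with the graph $(V,J)$ and write
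$c(J)$ for its cost. Paths between $s$ and $t$ are \emph{openly disjoint}
if they share only $s$ and $t$. A set of vertices is \emph{$p$-connected}
in a graph if any two of its members are joined by $p$ openly disjoint
paths. We assume that $k\ge1$, that $|T|\ge2$ and that $T$ is
$k$-connected in $G$. We fix an optimal solution $E^*$ and put
$\opt=c(E^*)$. We write $H_k=\sum_{j=1}^k1/j$, and logarithms in
asymptotic bounds are taken to be at least one.

An edge between two terminals can be replaced by a path of two edges with
the same total cost, without changing the problem. We therefore assume
throughout that \emph{the terminals are pairwise nonadjacent in $G$}.

A \emph{separation} of a graph on $V$ is a pair $(A,B)$ of disjoint
subsets of $V$ with no edge between $A$ and $B$. Its \emph{order} is
$|V|-|A|-|B|$. It \emph{separates} a pair of vertices if one of them is in
$A$ and the other is in $B$. By Menger's theorem, the following are
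equivalent for nonadjacent vertices $s$ and $t$:
\begin{itemize}
\item $s$ and $t$ are joined by $p$ openly disjoint paths;
\item $s$ and $t$ stay connected whenever fewer than $p$ other vertices
  are deleted;
\item every separation that separates $s$ and $t$ has order at least $p$.
\end{itemize}

We also use the textbook fact that, for integer capacities and an integer
flow value, a minimum cost flow can be chosen integral and found in
polynomial time. The only other outside result we need is the rooted
algorithm, which is also the starting point of~\cite{L11}
and~\cite{Nutov11}. We need only its plain approximation guarantee.

\begin{theorem}[Nutov~\cite{Nutov12}]
\label{thm:rooted}
Given an undirected graph with nonnegative edge costs, a root $r$, a set
$S$ of other vertices and an integer $k$, consider the problem of finding
a cheapest subgraph with $k$ openly disjoint $r,t$-paths for each
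$t\in S$. This problem has a polynomial time $\rho(k)$-approximation
algorithm with $\rho(k)=O(k\log k)$.\footnote{The erratum
to~\cite{Nutov12} concerns non-uniform requirements and vertex costs. It
confirms the case stated here.}
\end{theorem}

We prove the following theorem.

\begin{theorem}
\label{thm:main}
Subset $k$-connectivity has a polynomial time approximation algorithm with
guarantee
\[
\begin{cases}
\binom{|T|}{2}             & \mbox{if } |T|<2k \quad\mbox{(folklore)},\\[2pt]
6kH_k+\rho(k)=O(k\log k)   & \mbox{if } |T|\ge2k.
\end{cases}
\]
In particular, all three bounds in~\eqref{eq:alpha} hold.
\end{theorem}

The next proposition is not used in the proof. It explains why a rooted
algorithm appears in every proof of~\eqref{eq:alpha}.

\begin{proposition}
\label{prop:converse}
A $\beta(k)$-approximation algorithm for the instances of subset
$k$-connectivity with $|T|\ge2k^2$ yields a $\beta(k)$-approximation
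algorithm for the rooted problem.
\end{proposition}

Several of our ingredients are known, and we prove them again to keep the
paper self-contained. Replacing the pairs of a cover by flows is
from~\cite[Proposition~2.1]{Nutov11}. The harmonic sum comes from the
usual scaling argument~\cite{GGPSTW94}, applied here to a single flow.
Root padding is due to Khuller and Raghavachari~\cite{KR96} and is applied
to terminal sets in~\cite{L11}. Proposition~\ref{prop:converse} is the
reduction of~\cite[Theorem~2.4]{L11} with a larger clique.

The step that we believe to be new is Lemma~\ref{lmm:sparse}, and it too
has precedents. It uses the standard uncrossing of minimum
cuts~\cite{FJ95} and the witnesses familiar from primal-dual
analyses~\cite{WGMV95}. Minimal directed covers of ring families are known
to have in- and out-degrees at most one; see~\cite[Lemma~4]{Fukunaga}.
Cores with a common terminal are known to have complements that share no
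terminal~\cite{L11,Nutov11}. We prove such a disjointness statement for
the witnesses of a minimal cover instead of for cores. The gain is that
each witness can be turned so that its far side is the larger one.

\medskip
\noindent{\bf Organization:}
Section~\ref{sec:algo} proves Theorem~\ref{thm:main}. Its last subsection
treats the range $k<|T|<2k$ by the same method.
Section~\ref{sec:reduction} proves Proposition~\ref{prop:converse}.

\section{An approximation algorithm}
\label{sec:algo}

If $|T|<2k$, we use a minimum cost flow to buy the cheapest $k$ openly
disjoint paths for each pair of terminals. Since $E^*$ contains such
paths, each pair costs at most $\opt$. This is the first case of
Theorem~\ref{thm:main}.

If $|T|\ge2k$, we choose a set $R$ of $2k$ terminals, raise its
connectivity from $0$ to $k$ in $k$ rounds, and then attach the other
terminals to $R$. Sections~\ref{sec:covers} and~\ref{sec:flows} describe
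one round, in the following setting.

\medskip
\noindent{\bf Assumption:}
A set $R\subseteq T$ with $|R|>k$ is $\ell$-connected in the current graph
$J\subseteq E$, where $0\le\ell<k$.

\subsection{Subset $\ell$-connected graphs: tight separations and minimal
  covers}
\label{sec:covers}

A separation $(A,B)$ of $J$ in which both $A$ and $B$ meet $R$ has order
at least $\ell$. We call it \emph{tight} if its order is exactly $\ell$. A
\emph{cover} is a set $F$ of unordered pairs of vertices of $R$ such that
every tight separation separates some pair of $F$. These pairs are not
edges of $G$ and have no costs.

An inclusionwise minimal cover is easy to find. Let $J+F$ be the graph
obtained from $J$ by adding the pairs of $F$ as edges. Then $F$ fails to
be a cover exactly when $J+F$ has a separation of order at most $\ell$
that separates two vertices of $R$. This is tested by one maximum flow for
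each pair of $R$ that is not in $F$. The set of all pairs is a cover. We
go through its pairs once and delete each pair whose deletion leaves a
cover.

\begin{lemma}[Minimal covers are sparse]
\label{lmm:sparse}
Every inclusionwise minimal cover $F$ satisfies
\[
|F|\le|R|\cdot\left\lfloor\frac{2|R|}{|R|-\ell}\right\rfloor .
\]
In particular, if $|R|=2k$, then $|F|\le6k$.
\end{lemma}

\begin{proof}
By minimality, each pair $e\in F$ has a \emph{witness}: a tight separation
$(A,B)$ that separates $e$ and no other pair of $F$. Fix one, and name its
sides so that $|B\cap R|\ge|A\cap R|$. Only $\ell$ vertices lie outside
$A\cup B$, so
\begin{equation}
\label{eq:large}
|B\cap R|\ge(|R|-\ell)/2 .
\end{equation}
Charge $e$ to its end in $A$.

Let $st$ and $st'$ be distinct pairs charged to the same vertex $s$, with
witnesses $(A,B)$ and $(A',B')$. Thus $s\in A\cap A'$, $t\in B$ and
$t'\in B'$. We claim that $B\cap B'\cap R=\emptyset$.

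Suppose that $u\in B\cap B'\cap R$. Then
\[
(A\cup A',\,B\cap B')\qquad\mbox{and}\qquad(A\cap A',\,B\cup B')
\]
are separations of $J$ that separate $s$ and $u$, so each has order at
least $\ell$. Their orders add up to $2|V|-|A|-|A'|-|B|-|B'|=2\ell$.
Hence both are tight, and so $F$ contains a pair $xy$ with $x\in A\cup A'$
and $y\in B\cap B'$. By symmetry, assume that $x\in A$. Then $(A,B)$
separates $xy$, so $xy$ is the pair $st$, with $y=t$. But now $s\in A'$
and $t\in B'$, so the witness of $st'$ also separates $st$. This
contradiction proves the claim.

Thus the sets $B\cap R$ belonging to the pairs charged to $s$ are disjoint
subsets of $R$. By~\eqref{eq:large}, there are at most $2|R|/(|R|-\ell)$
of them. Summing over $s\in R$ gives the bound. If $|R|=2k$, then
$2|R|/(|R|-\ell)<4$ because $\ell<k$, so each vertex is charged at most
three times.
\end{proof}

\subsection{Increasing the connectivity via minimum cost flows}
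\label{sec:flows}

\begin{lemma}
\label{lmm:flows}
Given a cover $F$, we can find in polynomial time a set $P\subseteq E$
with $c(P)\le|F|\cdot\opt/(k-\ell)$ such that $R$ is $(\ell+1)$-connected
in $J\cup P$.
\end{lemma}

\begin{proof}
Fix $st\in F$. Replace each edge $e$ of $G$ by two opposite arcs of
capacity one, with cost $0$ if $e\in J$ and cost $c(e)$ otherwise. Give
capacity one to every vertex except $s$ and $t$. The graph $J$ provides an
$s,t$-flow $f$ of value $\ell$ and cost $0$. The graph $E^*$ provides an
$s,t$-flow $f^*$ of value $k$ and cost at most $\opt$. For
$\lambda=1/(k-\ell)$, the convex combination $(1-\lambda)f+\lambda f^*$ is
a feasible flow of value $\ell+1$ and cost at most $\lambda\cdot\opt$. So
an integral minimum cost flow of value $\ell+1$ yields $\ell+1$ openly
disjoint $s,t$-paths whose edges outside $J$ cost at most
$\opt/(k-\ell)$. Let $P$ consist of these edges, for all $st\in F$.

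Suppose that a separation of $J\cup P$ of order at most $\ell$ separates
two vertices of $R$. It is also a separation of $J$, so it is tight, and
it separates a pair of $F$. This is impossible, since that pair is joined
by $\ell+1$ openly disjoint paths in $J\cup P$.
\end{proof}

\subsection{Attaching the other terminals via root padding}
\label{sec:padding}

\begin{lemma}[Root padding]
\label{lmm:padding}
Let $R\subseteq T$ with $|R|\ge k$ be $k$-connected in $J\subseteq E$. We
can find in polynomial time a set $Q\subseteq E$ with
$c(Q)\le\rho(k)\cdot\opt$ such that $T$ is $k$-connected in $J\cup Q$.
\end{lemma}

\begin{proof}
Add to $G$ a new root $r$, joined to each vertex of $R$ by an edge of cost
zero. Apply Theorem~\ref{thm:rooted} with $S=T\setminus R$, and let $Q$ be
the set of edges of $E$ in the output.

For the cost, let $t\in S$ and $X\subseteq V\setminus\{t\}$ with $|X|<k$.
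Some vertex of $R$ lies outside $X$. It is connected to $t$ in $E^*-X$,
and it is adjacent to $r$. By Menger's theorem, $E^*$ together with the
edges at $r$ is feasible for the rooted instance. Hence
$c(Q)\le\rho(k)\cdot\opt$.

For the connectivity, let $X\subseteq V$ with $|X|<k$. The set
$R\setminus X$ lies in one component of $J-X$. For each
$t\in S\setminus X$, one of the $k$ paths from $t$ to $r$ in the output
avoids $X$. Without its last edge, it is a path in $Q-X$ from $t$ to
$R\setminus X$. So $T\setminus X$ lies in one component of $(J\cup Q)-X$,
and Menger's theorem completes the proof.
\end{proof}

\subsection{An $O(k\log k)$-approximation algorithm for $|T|\ge2k$}
\label{sec:main}

Algorithm~\ref{algo:main} puts the three lemmas together.

\begin{algorithm}[ht]
\caption{Subset $k$-connectivity with at least $2k$ terminals}
\label{algo:main}
\begin{algorithmic}
\State Choose any $R\subseteq T$ with $|R|=2k$, and set
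  $J\leftarrow\emptyset$.
\For{$\ell=0,1,\ldots,k-1$}
  \State Find any inclusionwise minimal cover $F$ for the current $J$ and
    $\ell$.
  \State Add to $J$ the set $P$ given by Lemma~\ref{lmm:flows}.
    \Comment{(one flow per pair of $F$)}
\EndFor
\State Return $J\cup Q$, with $Q$ given by Lemma~\ref{lmm:padding}.
  \Comment{(one rooted instance)}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $|T|\ge2k$]
Every step takes polynomial time. By Lemma~\ref{lmm:flows} and induction,
$R$ is $\ell$-connected in $J$ at the start of round $\ell$ and
$k$-connected after the last round. By Lemma~\ref{lmm:padding}, the output
is feasible. By Lemma~\ref{lmm:sparse}, each round uses at most $6k$
pairs. The total cost is therefore at most
\[
\sum_{\ell=0}^{k-1}\frac{6k}{k-\ell}\cdot\opt+\rho(k)\cdot\opt
=\bigl(6kH_k+\rho(k)\bigr)\cdot\opt. \qedhere
\]
\end{proof}

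\subsection{The case $k<|T|<2k$}
\label{sec:below2k}

Let $d=|T|-k$, where $0<d<k$. For this range, \cite[Section~3.7]{L11}
gives the further guarantee $O((|T|/d)^2\,k\log^2k)$. It also follows from
our lemmas. Run the loop of Algorithm~\ref{algo:main} with $R=T$; no
rooted instance is then needed. By Lemmas~\ref{lmm:sparse}
and~\ref{lmm:flows}, the guarantee is at most
\[
\sum_{\ell=0}^{k-1}\frac{2|T|^2}{(|T|-\ell)(k-\ell)}
=\frac{2|T|^2}{d}\sum_{j=1}^{k}\left(\frac1j-\frac1{j+d}\right)
\le\frac{2|T|^2H_d}{d}
=O\!\left(\frac{|T|}{d}\,k\log k\right).
\]
In part of this range, for example when $d\approx k^{2/3}$, the guarantee
of~\cite{Nutov11} is better than ours.

\section{A reduction from the rooted problem}
\label{sec:reduction}

We prove Proposition~\ref{prop:converse}. Take a rooted instance with root
$r$ and terminal set $S$. After subdividing edges, we may assume that the
vertices of $S$ are pairwise nonadjacent. Replace $r$ by a clique $K$ of
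zero-cost edges. The clique consists of a set $Z$ of $2k^2$ new vertices
and one further vertex $r_e$ for each edge $e=rv$. The edge $e$ becomes
$r_ev$ and keeps its cost. The new terminal set is $T=S\cup Z$.

\medskip
\noindent{\bf Completeness:}
Add the edges of $K$ to a solution of the rooted instance. Two vertices of
$Z$ are joined by $k$ openly disjoint paths inside $K$, as $|K|>k$. Each
$t\in S$ has $k$ paths to $K$ that share only $t$. So, after fewer than
$k$ vertices are deleted, all remaining terminals are connected to what is
left of the clique. Pairs of terminals not contained in $Z$ are
nonadjacent, so Menger's theorem shows that $T$ is $k$-connected.

\medskip
\noindent{\bf Soundness:}
A solution of the new instance has $k$ openly disjoint paths from each
$t\in S$ to a vertex of $Z$. Stop each path at its first vertex in $K$,
and contract $K$ to $r$. This gives $k$ openly disjoint $t,r$-paths.

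\medskip
Both maps preserve the cost, and the proposition follows. \qed

\section{Conclusions and Discussions}
\label{sec:conclusion}

For $|T|\ge2k$, subset $k$-connectivity reduces to one rooted instance and
at most $6k^2$ minimum cost flows, and the flows cost at most
$6kH_k\cdot\opt$ in total. The only structural fact needed is that a
minimal cover charges at most three pairs to each terminal. We pay a
constant factor for this simplicity, since the construction
in~\cite{Nutov11} uses only $k+O(1)$ pairs per round.

The rooted instance in Lemma~\ref{lmm:padding} can also be solved within a
factor of $|T|-2k$ by buying one flow per terminal. This gives the
guarantee $6kH_k+|T|-2k$ from Menger's theorem and minimum cost flows
alone. Hence Theorem~\ref{thm:rooted} is needed for the $O(k\log k)$ bound
only when $|T|$ grows faster than $k\log k$. When $|T|\le k$, the larger
side of a witness may contain just one terminal, and our argument does not
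improve on the quadratic guarantee.

\end{document}
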